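\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\title[The inverse problem of time-frequency localization]{Exponential Type, Perforated Domains, and the Inverse Problem of Time-Frequency Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the eigenfunctions of Gaussian time--frequency localization operators on bounded sets. Ramos recently showed that a finite Hermite combination close to the Gaussian is an eigenfunction on a perturbed disk. We prove four results that extend his theorem.

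First, in every dimension and for every $\lambda\in(0,1)$, a function is an eigenfunction with eigenvalue $\lambda$ on some bounded set if and only if its Bargmann transform has exponential type. The set can be taken connected with real-analytic boundary, and $\lambda$ can be made its largest eigenvalue and simple. Second, in the time--frequency plane a doubly connected domain always suffices, and any finite orthonormal family of such functions can be prescribed as the leading eigenfunctions. Third, the hole is necessary: a finite Hermite combination is realized on Jordan domains for all $\lambda$ only if it is a multiple of one Hermite function. Fourth, the perturbative theorem holds in all dimensions, for non-polynomial data up to the sharp exponential type.
\end{abstract}
\maketitle

\section{Introduction}

Which signals are the best concentrated signal of some bounded region of phase space? Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$ on $\R^d$, and consider the short-time Fourier transform
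\[
V_\varphi f(x,\omega)=\int_{\R^d}f(t)\varphi(t-x)e^{-2\pi i t\cdot\omega}\dd t .
\]
The localization operator of a set $U\subset\R^{2d}$ is $\mathcal L_U=V_\varphi^*\mathbf 1_UV_\varphi$. If $U$ is bounded and has positive measure, then $\mathcal L_U$ is compact, with eigenvalues $1>\lambda_1(U)\ge\lambda_2(U)\ge\dots>0$. A first eigenfunction maximizes the fraction of the energy of $V_\varphi f$ that lies in $U$. For $d=1$, three results relate eigenfunctions to domains.
\begin{itemize}
\item[\textbf{(D)}] (Daubechies \cite{D}) The Hermite functions $h_k$ are the eigenfunctions of every centered disk.
\item[\textbf{(AD)}] (Abreu--D\"orfler \cite{AD}) A Jordan domain with a Hermite eigenfunction is a centered disk.
\item[\textbf{(R)}] (Ramos \cite[Theorem~1]{R}) If $f=h_0+\sum_{k=1}^Na_kh_k$ and $\max|a_k|<\varepsilon_0(\lambda,N)$, then $\mathcal L_Uf=\lambda f$ for a real-analytic perturbation $U$ of a disk.
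\end{itemize}
In (R) the data are a finite Hermite combination and are close to the Gaussian. We remove both restrictions and find the exact condition that replaces them.

\subsection{Main results}
Say that $f\in L^2(\R^d)$ has \emph{exponential type} if its Bargmann transform satisfies $|\mathcal Bf(z)|\le Ce^{M|z|}$ for some $C,M$. Equivalently, its Hermite coefficients satisfy $|\langle f,h_\alpha\rangle|\le CM^{|\alpha|}/\sqrt{\alpha!}$ for some $C,M$. Every finite combination of time--frequency shifts of Hermite functions has this property.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $f\in L^2(\R^d)\setminus\{0\}$ and $\lambda\in(0,1)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $f$ has exponential type.
\item[(ii)] $\mathcal L_Uf=\lambda f$ for some bounded measurable set $U\subset\R^{2d}$.
\item[(iii)] There is a bounded connected open set $U\subset\R^{2d}$ with real-analytic boundary such that
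\[
\mathcal L_Uf=\lambda f\qquad\text{and}\qquad\lambda=\lambda_1(U)>\lambda_2(U).
\]
\end{enumerate}
\end{theorem}

In particular, every eigenfunction of a bounded set is the unique optimally concentrated signal, up to a scalar, of some analytic domain, and its concentration there can be prescribed.

In the plane we can control the topology and prescribe several eigenfunctions. Given $k$ disjoint, nested, real-analytic Jordan curves, call the open set of points lying inside an odd number of them, and on none of them, a \emph{$k$-ring}. A $2$-ring is a doubly connected domain. For orthonormal $f_1,\dots,f_n$, let $\Sigma\subset\R^n$ be the set of vectors $(\ell_j)$ such that $V_\varphi^*mV_\varphi f_j=\ell_jf_j$ for all $j$, for some compactly supported measurable $m$ with $0\le m\le1$. This set is convex, and it contains every vector of eigenvalues that a bounded set can assign to the $f_j$.

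\begin{theorem}\label{thm:several}
Let $f_1,\dots,f_n\in L^2(\R)$ be orthonormal and of exponential type.
\begin{enumerate}
\item[(a)] For each $\lambda\in(0,1)$ there is $\varepsilon>0$ with the following property. If $\lambda+\varepsilon>\ell_1\ge\dots\ge\ell_n>\lambda-\varepsilon$, then some $(n+1)$-ring $U$ satisfies
\[
\mathcal L_Uf_j=\ell_jf_j,\qquad\lambda_j(U)=\ell_j\quad(1\le j\le n),\qquad\lambda_{n+1}(U)<\ell_n .
\]
In particular, for $d=1$ the domain in Theorem~\ref{thm:main}(iii) can be taken doubly connected.
\item[(b)] For every interior point $(\ell_j)$ of $\Sigma$, some $(n+1)$-ring $U$ satisfies $\mathcal L_Uf_j=\ell_jf_j$ for all $j$.
\end{enumerate}
\end{theorem}

Some restriction on the eigenvalues is needed. For $(f_1,f_2,f_3)=(h_0,h_1,h_2)$, the Cauchy--Schwarz inequality forces $\ell_2^2\le2\ell_1\ell_3$. Part (b) identifies the attainable eigenvalues up to the boundary of $\Sigma$.

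The domains in (R) have no holes. The next theorem shows that this cannot persist globally, so that ``doubly connected'' is optimal in Theorem~\ref{thm:several}(a).

\begin{theorem}\label{thm:jordan}
Let $f\in L^2(\R)$ be a finite linear combination of Hermite functions that is not a multiple of a single one. There is $\lambda_*>0$ such that, for $0<\lambda<\lambda_*$, no Jordan domain $U$ satisfies $\mathcal L_Uf=\lambda f$.
\end{theorem}

Near the Gaussian no hole is needed, and the degree $N$ plays no role once the data are measured in the right norm. Let $R_\lambda$ be the radius of the centered ball whose first eigenvalue is $\lambda$.

\begin{theorem}\label{thm:local}
Let $d\ge1$, $\lambda\in(0,1)$ and $0<\tau<R_\lambda$. There are $\varepsilon_0,C>0$, depending only on $d,\lambda,\tau$, such that if
\[
\varepsilon:=\sup_{z\in\C^d}|\mathcal Bf(z)-1|\,e^{-\pi\tau|z|}<\varepsilon_0,
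\]
then $\mathcal L_Uf=\lambda f$ and $\lambda=\lambda_1(U)>\lambda_2(U)$ for a domain $U$ whose boundary is a real-analytic radial graph over $\{|z|=R_\lambda\}$ of $C^1$ norm at most $C\varepsilon$. The statement is false for every $\tau>R_\lambda$.
\end{theorem}

Theorem~\ref{thm:local} contains (R), because all norms on the polynomials of degree at most $N$ are equivalent.

\subsection{Methods}
The proof of Theorem~\ref{thm:main} has three stages.

\smallskip\noindent\emph{(a) A relaxed solution.} The constant symbol $\lambda$ has every function as an eigenfunction. We subtract a symbol whose quadratic form is nonnegative and vanishes only on the prescribed eigenspace. We then truncate far from the origin. For data of exponential type, the truncation error can be repaired on a fixed compact set.

\smallskip\noindent\emph{(b) Perforation.} The relaxed symbol is a weak limit of indicators of perforated domains. These solve the eigenvalue equation approximately.

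\smallskip\noindent\emph{(c) Exact correction.} We remove the error by moving a part of the boundary that stays away from the perforations. This is a free-boundary problem near a \emph{fixed} domain, so its solvability does not deteriorate as the perforations become finer.

\subsection{Relation to the literature}
The closest work is \cite{R}. From it we take the reduction to the weight $|\mathcal Bf|^2e^{-\pi|z|^2}$, the use of a weighted Hele--Shaw layer (which goes back to Richardson \cite{Ri}), and the passage to contour integrals through a $\bar\partial$-primitive (which goes back to Cherednichenko \cite{C}). Local solvability of the inverse potential problem is classical \cite{C,I}, and so is the related stability of regular free boundaries \cite{Sc,SS}. Proposition~\ref{prop:fb} is a statement of this kind, proved here in the form we need. Section~\ref{sec:several} uses Schwarz functions as in the theory of quadrature domains \cite{AS}. The Cauchy transform in Section~\ref{sec:jordan} is the tool used in \cite{AD}, following Zalcman.

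Toft \cite{T} (see also \cite{NPT}) identified the functions of exponential type with the functions $V_\varphi^*g$, where $g$ is bounded, complex-valued and compactly supported. Theorem~\ref{thm:main} shows that $g$ can be taken to be $\lambda^{-1}\mathbf 1_UV_\varphi f$. Non-radial symbols with a Hermite eigenfunction appear in a remark of Gr\"ochenig in \cite{AD}. Higher-dimensional versions of (D) are due to Svela \cite{Sv}. Theorem~\ref{thm:several} is analogous to Colin de Verdi\`ere's prescription of finitely many Laplace eigenvalues \cite{CdV}, although here the eigenfunctions are prescribed as well.

\subsection{Organization}
Section~\ref{sec:prelim} solves the relaxed problem. Sections~\ref{sec:main}--\ref{sec:local} prove Theorems~\ref{thm:main}--\ref{thm:local} in order. Section~\ref{sec:comments} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
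We identify $(x,\omega)$ with $z=x-i\omega\in\C^d$. Let $B_r$ be the centered open ball, $\mathrm dV$ Lebesgue measure, and $\mathrm d\mu=e^{-\pi|z|^2}\mathrm dV$. The Fock space $\F$ consists of the entire functions in $L^2(\mu)$. A \emph{symbol} is a real function $m\in L^\infty(\C^d)$. Its Toeplitz operator on $\F$ is
\begin{equation}\label{eq:T}
T_mF(\zeta)=\int m(z)F(z)e^{\pi\zeta\cdot\bar z}\dd\mu(z),\qquad\langle H,T_mF\rangle=\int mH\bar F\dd\mu .
\end{equation}
The Bargmann transform $\mathcal B\colon L^2(\R^d)\to\F$ is unitary, sends Hermite functions to normalized monomials, and conjugates $\mathcal L_U$ to $T_U:=T_{\mathbf 1_U}$; see \cite{D,G}. We work in $\F$ from now on. We have $T_1=I$ and $\|T_m\|\le\min(\|m\|_\infty,\|m\|_{L^1})$, and $T_m$ is compact if $m$ has compact support.

We write $m_k\rightharpoonup m$ if the $m_k$ are uniformly bounded, are supported in one compact set, and converge weak-$*$ to $m$. Then $\int m_k\phi\dd V\to\int m\phi\dd V$ uniformly over compact families of continuous functions $\phi$. By Montel's theorem, $\|T_{m_k}-T_m\|\to0$.

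A \emph{mollifier} is a smooth, radial, nonnegative function with small support and integral one. Convolution with a mollifier preserves harmonic functions.

\subsection{Main technical inputs}
Besides textbook facts (Cauchy--Kovalevskaya, Harnack, Hopf, Schauder theory \cite{GT}, and Wiener's lemma), we use one quoted result.

\smallskip\noindent\emph{Analyticity of free boundaries} (Kinderlehrer--Nirenberg \cite{KN}). Let $S$ be a $C^1$ hypersurface and let $u$ be $C^2$ on one side of $S$, up to $S$. Suppose that $\Delta u=w$ there, that $u=|\nabla u|=0$ on $S$, and that $w$ is real-analytic and nonvanishing near $S$. Then $S$ is real-analytic.

\subsection{Functions of exponential type}
Let $G=\sum_kG_{(k)}$ be the homogeneous expansion of an entire function. Set
\[
\gamma_k=\int|z|^{2k}\dd\mu=\frac{(k+d-1)!}{\pi^k(d-1)!},\qquad[G]_r=\sum_{k\ge0}\gamma_kr^{-k}\sup_{B_1}|G_{(k)}| .
\]
Homogeneous parts of different degrees are orthogonal, and $\sup_{B_1}|H_{(k)}|\le r^{-k}\sup_{B_r}|H|$. Hence
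\begin{equation}\label{eq:dual}
|\langle H,G\rangle|\le[G]_r\sup_{B_r}|H|\qquad(H\in\F).
\end{equation}
If $|G|\le e^{\pi\tau|z|}$, Cauchy's estimate gives $\sup_{B_1}|G_{(k)}|\le(e\pi\tau/k)^k$. By Stirling's formula,
\begin{equation}\label{eq:type}
[G]_r\le C_{d,\tau,r}\sup_z|G(z)|e^{-\pi\tau|z|}\qquad(0<\tau<r).
\end{equation}
A radial symbol $b$ acts on homogeneous polynomials of degree $k$ as the scalar $\gamma_k^{-1}\int b|z|^{2k}\dd\mu$. Dominated convergence therefore gives
\begin{equation}\label{eq:radial}
[T_{b_i}G]_r\to0\quad\text{if }[G]_r<\infty\text{ and the }b_i\text{ are radial, }|b_i|\le1,\ b_i\to0\text{ a.e.}
\end{equation}

\subsection{The relaxed problem}
Let $F_1,\dots,F_n\in\F$ be orthonormal and of exponential type, and let $E$ be their span. \emph{We assume that $d=1$ or $n=1$.} Let $W\not\equiv0$ be the Wronskian of the $F_j$, so that $W=F_1$ if $n=1$. The open set $X=\{W\ne0\}$ is connected and dense.

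Let $L_kH$ be the Wronskian of $F_1,\dots,F_n,H$ with respect to $z_k$. Thus $L_k$ is a differential operator of order $n$ in $\partial_{z_k}$, with entire coefficients and leading coefficient $W$. For $n=1$ it is $L_kH=F_1^2\,\partial_{z_k}(H/F_1)$. On any connected open set, the holomorphic solutions of $L_1H=\dots=L_dH=0$ are the elements of $E$.

\begin{lemma}\label{lem:poincare}
For each compact $A\subset\C^d$ there are a compact $A'\subset X$ and $C>0$ such that every entire $H$ satisfies
\[
\min_{G\in E}\sup_A|H-G|\le C\max_k\sup_{A'}|L_kH| .
\]
\end{lemma}
\begin{proof}
Each point of $\C^d$ is the center of a complex disk whose boundary circle lies in $X$. Small translates of that circle also lie in $X$. By compactness and the maximum principle, there is a compact $A_0\subset X$ such that $\sup_A|H|\le\sup_{A_0}|H|$ for all entire $H$.

Fix $a\in X$. The points of $A_0$ can be joined to $a$ by paths of bounded length within a compact set $A'\subset X$. Since $W(a)\ne0$, we may subtract an element of $E$ so that $H$ vanishes to order $n$ at $a$. Along each path, the derivatives of $H$ of order less than $n$ solve a linear first-order system. Its coefficients are bounded and its source terms are bounded multiples of the $L_kH/W$. Gronwall's inequality concludes the proof.
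\end{proof}

Call $(G_1,\dots,G_n)\in\F^n$ \emph{symmetric} if the matrix $(\langle F_l,G_j\rangle)$ is Hermitian. Examples are $(T_mF_j)_j$ for any symbol $m$, and $(c_jF_j)_j$ for real $c_j$.

\begin{lemma}\label{lem:linear}
{\rm(i)} Let $H_1,\dots,H_n$ be holomorphic in a ball, and suppose that $\Gamma=\Re\sum_jH_j\bar F_j$ vanishes on a nonempty open subset. Then $H_j=\sum_la_{jl}F_l$ for a skew-Hermitian matrix $a$.

{\rm(ii)} For each $r>0$ there are a compact $K\subset X$ and $C>0$ with the following property. For every symmetric $(G_j)$ with $[G_j]_r<\infty$, there is a symbol $g$ supported in $K$ such that
\[
T_gF_j=G_j\quad(1\le j\le n),\qquad\|g\|_\infty\le C\sum_j[G_j]_r .
\]
\end{lemma}
\begin{proof}
The operator $L_k$ annihilates the $F_j$ and commutes with multiplication by antiholomorphic functions. Hence $2L_k\Gamma=\sum_j\bar F_j\,L_kH_j$. Applying $\partial_{\bar z}^{\,l}$ for $0\le l<n$ gives a linear system for the $L_kH_j$ with determinant $\overline W$. Thus
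\begin{equation}\label{eq:cramer}
L_kH_j=D_{jk}\Gamma\quad\text{on }X,
\end{equation}
where the $D_{jk}$ are fixed differential operators with coefficients smooth on $X$.

In (i) it follows that $H_j=\sum_la_{jl}F_l$, and then $2\Gamma=\sum_{j,l}(a+a^*)_{jl}F_l\bar F_j$. By polarization, the functions $F_l\bar F_j$ are linearly independent on every open set. So $a+a^*=0$.

For (ii), take $A'$ from Lemma~\ref{lem:poincare} with $A=\overline{B_r}$. Let $K\subset X$ be a compact neighborhood of $A'$ that contains a small ball $B\subset B_r$. Given $H_j\in\F$, put $\nu=\int_K|\Gamma|\dd\mu$. Convolve \eqref{eq:cramer} with a fixed mollifier and integrate by parts. Since $L_kH_j$ is holomorphic, we get $\sup_{A'}|L_kH_j|\le C\nu$. Lemma~\ref{lem:poincare} then gives
\[
H_j=\sum_la_{jl}F_l+\widetilde H_j,\qquad\sup_{B_r}|\widetilde H_j|\le C\nu .
\]
The linear independence of the $F_l\bar F_j$ on $B$ gives $|a+a^*|\le C\nu$. By symmetry of $(G_j)$, the skew-Hermitian part of $a$ contributes nothing to $\Re\sum_j\langle H_j,G_j\rangle$. So \eqref{eq:dual} yields
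\[
\Big|\Re\sum_j\langle H_j,G_j\rangle\Big|\le C\sum_j[G_j]_r\int_K|\Gamma|\dd\mu .
\]
By the Hahn--Banach theorem in the real space $L^1(K,\mu)$, there is a symbol $g$ with the required support and bound such that
\[
\Re\sum_j\langle H_j,G_j\rangle=\int g\,\Gamma\dd\mu=\Re\sum_j\langle H_j,T_gF_j\rangle .
\]
The $H_j\in\F$ are arbitrary, so $T_gF_j=G_j$.
\end{proof}

Fix $r_0$ with $[F_j]_{r_0}<\infty$ for all $j$. From now on $K$ denotes the compact set of Lemma~\ref{lem:linear}(ii) for $r=r_0$.

\begin{proposition}\label{prop:relaxed}
Let $\lambda\in(0,1)$ and $\delta=\frac14\min(\lambda,1-\lambda)$. For every sufficiently large $R>r_0$ we have $K\subset B_{R-1}$, and there are a symbol $m$ and $\gamma>0$ such that:
\begin{enumerate}
\item[(i)] $2\delta\le m\le1-2\delta$ on $B_{R-1}$, and $m=\lambda(R-|z|)_+$ outside $B_{R-1}$;
\item[(ii)] $T_m=\lambda$ on $E$, and $T_m\le\lambda-\gamma$ on $E^\perp$.
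\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:poincare} and the mean value property, there is a nonnegative $\phi\in C_c^\infty(X)$ such that
\begin{equation}\label{eq:Q}
\min_{G\in E}\sup_K|H-G|^2\le Q(H):=\sum_k\int\phi\,|L_kH|^2\dd V .
\end{equation}
The operator $L_k$ commutes with its complex conjugate $\bar L_k$, so $L_k\bar L_k$ is a real operator. It maps $H\bar G$ to $L_kH\,\overline{L_kG}$. Define the symbol $g_0=e^{\pi|z|^2}\sum_k(L_k\bar L_k)^{t}\phi$, where $t$ denotes the formal transpose. Then
\[
\langle H,T_{g_0}G\rangle=\sum_k\int\phi\,L_kH\,\overline{L_kG}\dd V .
\]
Thus $T_{g_0}$ vanishes on $E$ and has quadratic form $Q$. Fix $c>0$ with $c\|g_0\|_\infty\le\delta$.

Let $b_R=\lambda\min(1,(R-|z|)_+)$. By \eqref{eq:radial} and Lemma~\ref{lem:linear}, there are symbols $g_R$ supported in $K$ with $T_{g_R}F_j=T_{\lambda-b_R}F_j$ and $\|g_R\|_\infty\to0$ as $R\to\infty$. Take $R$ so large that $K\cup\supp\phi\subset B_{R-1}$ and $\|g_R\|_\infty\le\min(c,\delta)$. Set
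\[
m=b_R-cg_0+g_R .
\]
Then (i) holds and $T_m=\lambda$ on $E$.

Let $H\in E^\perp\setminus\{0\}$. Choose $G\in E$ attaining the minimum in \eqref{eq:Q}, and put $H'=H-G\ne0$. The self-adjoint operator $\lambda-T_m$ vanishes on $E$, so
\[
\langle(\lambda-T_m)H,H\rangle=\langle(\lambda-T_m)H',H'\rangle\ge\int(\lambda-b_R)|H'|^2\dd\mu+(c-\|g_R\|_\infty)Q(H)>0 .
\]
Since $T_m$ is compact and $\lambda>0$, its spectrum on $E^\perp$ has maximum less than $\lambda$.
\end{proof}

\begin{lemma}\label{lem:holes}
Let $\Omega\subset\C^d$ be bounded and open, and let $0\le\beta\le1$ vanish outside $\Omega$. There are finite unions $Z_k$ of disjoint closed balls in $\Omega$ with $\mathbf 1_{Z_k}\rightharpoonup\beta$. If $d=1$ and $\Omega$ is a disk, there are also Jordan domains $\omega_k\Subset\Omega$ with real-analytic boundary such that $\mathbf 1_{\omega_k}\rightharpoonup\beta$.
\end{lemma}
\begin{proof}
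Divide the space into open cubes $P$ of side $1/k$. By Vitali's covering theorem, finitely many disjoint closed balls in $P\cap\Omega$ fill all but $|P|/k$ of its volume. Shrink them, if necessary, until their total volume is within $|P|/k$ of $\int_P\beta\dd V$. The union over all cubes is $Z_k$.

In a disk, join the components of $Z_k$ by disjoint thin corridors arranged as a tree. This gives a Jordan domain. Replace it by the image of a slightly smaller disk under its Riemann map. Both changes can be made with area less than $1/k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The boundary correction step}
Let $\Omega\subset\R^N$ be a bounded domain with real-analytic boundary and outer unit normal $\nu$. For small $\theta\in C^1(\partial\Omega)$, let $\Omega_\theta$ be the nearby domain bounded by $\{x+\theta(x)\nu(x)\}$. Fix $\alpha\in(0,1)$ and a compact set $A\subset\Omega$. Let $C^\alpha_A$ be the space of real $C^\alpha$ functions supported in $A$. Let $O$ be a bounded neighborhood of $\overline\Omega$, and let $w_0$ be positive and real-analytic near $\overline O$.

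\begin{proposition}\label{prop:fb}
There is a $C^1$ map $(w,\rho)\mapsto\theta(w,\rho)\in C^{1,\alpha}(\partial\Omega)$, defined near $(w_0,0)$ in $C^3(\overline O)\times C^\alpha_A$, such that $\theta(w_0,0)=0$ and
\begin{equation}\label{eq:fb}
\int_{\Omega_\theta}hw\dd V=\int_\Omega hw_0\dd V+\int h\rho\dd V
\end{equation}
for every $h$ harmonic near $\overline\Omega\cup\overline{\Omega_\theta}$. If $w$ is real-analytic, so is $\partial\Omega_\theta$. If $\rho\ge0$ and $\rho\not\equiv0$, then $\theta(w_0,t\rho)>0$ everywhere for small $t>0$.
\end{proposition}
\begin{proof}
By the Cauchy--Kovalevskaya theorem and a cutoff, there is $u_0\in C^\infty(\overline\Omega)$ with $u_0=|\nabla u_0|=0$ on $\partial\Omega$ such that $\sigma:=w_0-\Delta u_0$ has compact support in $\Omega$. Extend $\nu$ to a collar of $\partial\Omega$ as the gradient of the signed distance. On the boundary $\partial_\nu^2u_0=w_0>0$. Hence, in a thin inner collar, $q:=-\partial_\nu u_0$ is the distance to $\partial\Omega$ times a smooth positive function. Let $\chi$ be a smooth cutoff that equals $1$ near $\partial\Omega$, is supported in this collar, and vanishes near $A\cup\supp\sigma$.

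We encode the domain and the potential in a single unknown. For $p$ in $\mathcal X=\{p\in C^{2,\alpha}(\overline\Omega):p|_{\partial\Omega}=0\}$, set
\[
\theta_p=\frac{\chi p}q,\qquad\Psi_p=\mathrm{id}+\theta_p\nu,\qquad v_p=u_0+(1-\chi)p,\qquad u_p=v_p\circ\Psi_p^{-1}.
\]
In collar coordinates $(y,s)$ we have $p(y,s)/s=\int_0^1\partial_sp(y,ts)\dd t$. So $p\mapsto\theta_p$ is bounded from $\mathcal X$ to $C^{1,\alpha}(\overline\Omega)$. The identity
\[
q\,\partial_{ab}\theta_p=\partial_{ab}(\chi p)-\partial_aq\,\partial_b\theta_p-\partial_bq\,\partial_a\theta_p-\theta_p\,\partial_{ab}q
\]
shows that $p\mapsto qD^2\Psi_p$ is bounded and linear into $C^\alpha$. For small $p$, the map $\Psi_p$ is a diffeomorphism of $\overline\Omega$ onto $\overline{\Omega_\theta}$, where $\theta=\theta_p|_{\partial\Omega}$. With $J=D\Psi_p$, the chain rule gives
\begin{equation}\label{eq:chain}
(D^2u_p)\circ\Psi_p=J^{-T}\Big(D^2v_p-\sum_l(J^{-T}\nabla v_p)_l\,D^2\Psi^l_p\Big)J^{-1}.
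\end{equation}
The sum vanishes outside $\supp\chi$. Near $\partial\Omega$ we have $\nabla v_p=\nabla u_0$, which vanishes on the boundary. So on $\supp\chi$ the quotient $\nabla v_p/q$ is a continuous affine function of $p$ with values in $C^\alpha$. It follows that \eqref{eq:chain} depends smoothly on $p$, with values in $C^\alpha(\overline\Omega)$. Therefore
\[
\mathcal R(p,w,\rho)=(\Delta u_p-w)\circ\Psi_p+\sigma+\rho
\]
is a $C^1$ map into $C^\alpha(\overline\Omega)$, and $\mathcal R(0,w_0,0)=0$.

By \eqref{eq:chain}, $D_p\mathcal R(0,w_0,0)$ is a second-order differential operator in the interior, so it can be computed on smooth $p$. We have
\[
\partial_t|_{t=0}\,u_{tp}=(1-\chi)p-\theta_p\,\partial_\nu u_0=p .
\]
Hence $D_p\mathcal R(0,w_0,0)p=\Delta p-\theta_p\,\partial_\nu\sigma=\Delta p$. By Schauder theory, $\Delta\colon\mathcal X\to C^\alpha(\overline\Omega)$ is an isomorphism. The implicit function theorem gives a $C^1$ solution $p=p(w,\rho)$ of $\mathcal R=0$.

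Since $\Psi_p$ is the identity near $A\cup\supp\sigma$, the function $u=u_p\in C^2(\overline{\Omega_\theta})$ satisfies
\[
\Delta u=w-\sigma-\rho\ \text{ in }\Omega_\theta,\qquad u=|\nabla u|=0\ \text{ on }\partial\Omega_\theta .
\]
Green's formula gives $\int_{\Omega_\theta}hw=\int h(\sigma+\rho)$. Applied to $u_0$, it gives $\int_\Omega hw_0=\int h\sigma$. This proves \eqref{eq:fb}. Analyticity of $\partial\Omega_\theta$ follows from the Kinderlehrer--Nirenberg theorem.

Finally, $p(w_0,t\rho)=tp_1+o(t)$ in $\mathcal X$, where $\Delta p_1=-\rho$. If $\rho\ge0$ is nonzero, Hopf's lemma gives $p_1/q>0$ on $\partial\Omega$. This proves the last assertion.
\end{proof}

\subsection{Construction of the domain}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=\mathcal Bf$, normalized so that $\|F\|=1$. Clearly (iii) implies (ii). If $T_UF=\lambda F$ and $U\subset B_M$, then \eqref{eq:T} gives
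\begin{equation}\label{eq:necessary}
|F(\zeta)|\le\lambda^{-1}e^{\pi M|\zeta|},
\end{equation}
so (ii) implies (i).

Assume (i). We use Section~\ref{sec:prelim} with $n=1$, so that $X=\{F\ne0\}$. Let $m,R,\delta,\gamma$ be given by Proposition~\ref{prop:relaxed}. It suffices to find a bounded connected open set $U$ with analytic boundary such that $T_UF=\lambda F$ and $\|T_U-T_m\|<\gamma$. Indeed, $F^\perp$ is then invariant under $T_U$, and $T_U<\lambda$ there. We modify $m$ three times. Each modification preserves the eigenvalue equation exactly and changes the operator by less than $\gamma/3$.

Put $w=|F|^2e^{-\pi|z|^2}$. If $H\in\F$, then $h=H/F$ is harmonic on $X$, and $H\bar F\dd\mu=hw\dd V$. So for a symbol $g$ with compact support in $X$,
\begin{equation}\label{eq:criterion}
\int ghw\dd V=0\ \text{ for all $h$ harmonic on }X\quad\Longrightarrow\quad T_gF=0 .
\end{equation}
Fix $a\in X\cap B_{R-1}$ and a mollifier $\eta_a$, translated to be centered at $a$, with support in $X\cap B_{R-1}$.

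\medskip\noindent{\bf Step 1: moving the symbol off the zero set.}
Let $K'\subset X$ be the compact set of Lemma~\ref{lem:linear}(ii) for $r=R+1$. We first make the symbol strictly positive on $K'$.

Choose a smooth domain $D\Subset X$ containing $K'\cup\{a\}$. By Harnack's inequality there is $C_0$ such that $\int_{K'}h\dd V\le C_0h(a)$ for all nonnegative harmonic $h$ on $D$. The difference of the two sides is a positive functional of the continuous boundary values of $h$. It is therefore given by a positive measure on $\partial D$. Mollify this measure and add $\mathbf 1_{K'}$. We obtain a bounded function $\psi\ge\mathbf 1_{K'}$, with compact support in $X$, such that
\[
\int h\psi\dd V=C_0h(a)=C_0\int h\eta_a\dd V\qquad\text{for all $h$ harmonic on }X .
\]
By \eqref{eq:criterion}, the symbol $m_0=m+t(\psi-C_0\eta_a)/w$ satisfies $T_{m_0}F=\lambda F$. Fix $t>0$ so small that $\|T_{m_0}-T_m\|<\gamma/6$, that $0\le m_0\le1-\delta$, and that $m_0\ge\delta$ on $\supp\eta_a$. Then $m_0$ has a positive lower bound on $K'$.

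For small $\varepsilon$, the set $N_\varepsilon=\{|F|<\varepsilon\}$ misses $K'$ and the supports of $\psi$ and $\eta_a$. By \eqref{eq:T}, $|T_{m\mathbf 1_{N_\varepsilon}}F(\zeta)|\le\varepsilon e^{\pi R|\zeta|}$. By \eqref{eq:type} and Lemma~\ref{lem:linear}, there is a symbol $g_\varepsilon$ supported in $K'$ with $T_{g_\varepsilon}F=T_{m\mathbf 1_{N_\varepsilon}}F$ and $\|g_\varepsilon\|_\infty\le C\varepsilon$. Also $|N_\varepsilon\cap B_R|\to0$. For small $\varepsilon$, the symbol
\[
m_1=m_0-m\mathbf 1_{N_\varepsilon}+g_\varepsilon
\]
therefore has compact support in $X$ and satisfies
\[
0\le m_1\le1,\qquad m_1\ge\delta/2\text{ on }\supp\eta_a,\qquad T_{m_1}F=\lambda F,\qquad\|T_{m_1}-T_m\|<\gamma/3 .
\]

\medskip\noindent{\bf Step 2: a solid boundary layer.}
The function $|z|^2+|F|^{-2}$ is real-analytic and proper on the connected set $X$. A component of a sufficiently large regular sublevel set is therefore a domain $\Omega_0\Subset X$, with analytic boundary, that contains $\supp m_1$ and $\supp\eta_a$. Apply Proposition~\ref{prop:fb} on $\Omega_0$ with the fixed weight $w$ and $\rho=t'\eta_a$. For small $t'>0$ we get an analytic domain $\Omega_1$ with $\Omega_0\Subset\Omega_1\Subset X$ and
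\[
\int_{\Omega_1\setminus\Omega_0}hw\dd V=t'\int h\eta_a\dd V .
\]
Set $m_2=m_1+\mathbf 1_{\Omega_1\setminus\Omega_0}-t'\eta_a/w$. By \eqref{eq:criterion}, $T_{m_2}F=\lambda F$. For small $t'$ we have $\|T_{m_2}-T_{m_1}\|<\gamma/3$ and
\[
m_2=\mathbf 1_{\Omega_1}-\beta,\qquad0\le\beta\le1,\qquad\beta=0\text{ outside }\Omega_0 .
\]

\medskip\noindent{\bf Step 3: perforation and correction.}
Let $Z_k\subset\Omega_0$ be the unions of balls given by Lemma~\ref{lem:holes} for $\beta$. Fix a mollifier $\eta$ with $A:=\overline{\Omega_0}+\supp\eta\subset\Omega_1$, and put
\[
\rho_k=\eta*\big((\mathbf 1_{Z_k}-\beta)w\big).
\]
These functions are supported in $A$ and tend to zero in $C^1$, because $\mathbf 1_{Z_k}\rightharpoonup\beta$. For large $k$, Proposition~\ref{prop:fb} on $\Omega_1$ gives analytic domains $\Omega^{(k)}\to\Omega_1$ such that
\[
\int_{\Omega^{(k)}}hw\dd V-\int_{\Omega_1}hw\dd V=\int h\rho_k\dd V=\int(\mathbf 1_{Z_k}-\beta)hw\dd V
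\]
for all $h$ harmonic on $X$. For large $k$ we have $\Omega_0\Subset\Omega^{(k)}\Subset X$. The set $U_k=\Omega^{(k)}\setminus Z_k$ is a domain with finitely many disjoint closed balls removed, so it is connected and has analytic boundary. By \eqref{eq:criterion}, applied to $\mathbf 1_{U_k}-m_2$, we have $T_{U_k}F=\lambda F$. Finally $\mathbf 1_{U_k}\rightharpoonup m_2$, so $\|T_{U_k}-T_{m_2}\|<\gamma/3$ for large $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:several}}\label{sec:several}

Let $d=1$ and $F_j=\mathcal Bf_j$. We now use $n$ nearly circular curves to correct the $n$ eigenvalue equations up to finitely many conditions. A finite-dimensional deformation of one further curve handles the remaining conditions.

\begin{proposition}\label{prop:ring}
Let $R>r_0$ with $K\subset B_{R-1}$. Let $m$ be a symbol with $0\le m\le1$ that is bounded away from $0$ and $1$ on $K$ and equals $c(R-|z|)_+$ outside $B_{R-1}$, where $c>0$. Suppose that $T_mF_j=\ell_jF_j$ for all $j$. Then for every $\varepsilon>0$ there is an $(n+1)$-ring $U$ such that $T_UF_j=\ell_jF_j$ for all $j$ and $\|T_U-T_m\|<\varepsilon$.
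\end{proposition}

\begin{proof}
{\bf Step 1: inserting $n$ circles.}
The functions $F_j^\#(z)=\overline{F_j(\bar z)}$ are linearly independent on every real interval. So for each $\kappa>0$ we can choose $R+\kappa>r_1>\dots>r_n>R$ with $\det(F_j^\#(r_i^2))\ne0$. The matrix
\[
M(z)=\big(F_j^\#(r_i^2/z)\big)_{j,i}
\]
is holomorphic on $\C\setminus\{0\}$ and invertible at $z=1$. Choose $r\in(R,r_n)$ such that $\det M$ has no zeros on $|z|=r$.

Let $b$ equal $\sum_i(-1)^{i-1}\mathbf 1_{B_{r_i}}$ outside $B_R$ and $0$ in $B_R$. By \eqref{eq:radial} and Lemma~\ref{lem:linear}, there is a symbol $g$ supported in $K$ with $T_gF_j=T_bF_j$, and $\|g\|_\infty\to0$ as $\kappa\to0$. Fix $\kappa$ so small that $m'=m+b-g$ takes values in $[0,1]$ and $\|T_{m'}-T_m\|<\varepsilon/2$. Then $T_{m'}F_j=\ell_jF_j$ and
\[
m'=\sum_{i=1}^n(-1)^{i-1}\mathbf 1_{B_{r_i}}+(-1)^n\beta .
\]
Here $\beta=m-g$ for even $n$, and $\beta=\mathbf 1_{B_R}-(m-g)$ for odd $n$. In both cases $0\le\beta\le1$ and $\beta$ vanishes outside $B_R$. On the annulus $R-1<|z|<R$, the function $\beta$ is smooth and $\nabla\beta\ne0$.

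\medskip\noindent{\bf Step 2: parametrizing the curves by Schwarz functions.}
Let $\A$ be the Wiener algebra of absolutely convergent Laurent series on $|z|=r$. Let $\A_-$ be the subspace of series $y=\sum_{k\ge0}y_kz^{-k-1}$, and let $\Pi$ be the natural projection onto $\A_-$. For $H=\sum H_kz^k$ with $\sup_k|H_k|r^k<\infty$, put $(H,y)=\sum H_ky_k$. Every bounded complex-linear functional on $\A_-$ has this form. We encode $G\in\F$ by the series
\[
\widehat G=\sum_{k\ge0}\langle z^k,G\rangle z^{-k-1},
\]
which determines $G$.

Let $\mathcal S=\{s\in\A_-:s_0\in\R\}$. Fix a smooth radial function $\xi$ with compact support in $r<|z|<r_n$ and integral $\pi$. For $s\in\mathcal S$, the real function $\rho_s=\xi\,(2\Re(zs(z))-s_0)$ satisfies $\int z^k\rho_s\dd V=\pi s_k$. The map $s\mapsto\rho_s$ is bounded and real-linear into $C^\alpha$. Apply Proposition~\ref{prop:fb} on $B_{r_i}$ with weight $1$. For small $s$ we get analytic Jordan domains $D_i(s)$, depending on $s$ in a $C^1$ way, with $D_i(0)=B_{r_i}$ and
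\[
\frac1{2\pi i}\oint_{\partial D_i(s)}z^k\bar z\dd z=\frac1\pi\int_{D_i(s)}z^k\dd V=r_i^2\delta_{k0}+s_k\qquad(k\ge0).
\]
Thus all moments of $\bar z-r_i^2/z-s(z)$ on $\partial D_i(s)$ vanish, and its exterior Cauchy integral is zero. By the Plemelj formula, it is the boundary value of its interior Cauchy integral. The term $r_i^2/z+s$ contributes nothing to that integral, which is therefore
\[
P_i(s)(z)=\frac1{2\pi i}\oint_{\partial D_i(s)}\frac{\bar\zeta\dd\zeta}{\zeta-z}.
\]
Consequently $S_i(s)=r_i^2/z+s+P_i(s)$ is holomorphic in $D_i(s)\setminus\overline{B_r}$, is continuous on the closure, and equals $\bar z$ on $\partial D_i(s)$. Fix $r'\in(r,r_n)$. For small $s$, the map $P_i$ is $C^1$ with values in $H^\infty(B_{r'})$, and $P_i(0)=0$. The space $H^\infty(B_{r'})$ embeds compactly in $\A$.

Let $\Theta_j(z,v)=\int_0^vF_j^\#(u)e^{-\pi zu}\dd u$. This function is entire, and $\partial_{\bar z}\Theta_j(z,\bar z)=\overline{F_j(z)}e^{-\pi|z|^2}$. Green's formula and a contour deformation give
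\[
\int_{D_i(s)}z^k\bar F_j\dd\mu=\frac1{2i}\oint_{|z|=r}z^k\,\Theta_j(z,S_i(s))\dd z .
\]
In other words,
\begin{equation}\label{eq:schwarz}
\widehat{T_{D_i(s)}F_j}=\pi\,\Pi\,\Theta_j(z,S_i(s)).
\end{equation}
The right side is a $C^1$ function of $s$ with values in $\A_-$, because $\A$ is a Banach algebra. Its derivative at $s=0$ is multiplication by $\pi e^{-\pi r_i^2}F_j^\#(r_i^2/z)$, plus a compact operator coming from $P_i$.

\medskip\noindent{\bf Step 3: surjectivity of the linearization.}
Let $Y_1,\dots,Y_q$ be real polynomial vector fields on $\R^2$, to be chosen below. For small $t\in\R^q$, the map $\Phi_t=\mathrm{id}+\sum t_lY_l$ is an analytic diffeomorphism of a neighborhood of $\overline{B_R}$ into $B_r$. For $\mathbf s=(s^1,\dots,s^n)\in\mathcal S^n$ and a symbol $\beta'$ vanishing outside $B_R$, define
\[
\sigma=\sum_i(-1)^{i-1}\mathbf 1_{D_i(s^i)}+(-1)^n\beta'\circ\Phi_t^{-1},\qquad\mathcal N(\mathbf s,t;\beta')=\big(\widehat{T_\sigma F_j}\big)_{j=1}^n .
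\]
The first $n$ terms of $\sigma$ are described by \eqref{eq:schwarz}. The last term contributes
\begin{equation}\label{eq:inner}
(-1)^n\int\beta'(x)\,\mathbf k(\Phi_t(x))\det D\Phi_t(x)\dd V(x),\qquad\mathbf k(x)=\Big(\frac{\overline{F_j(x)}e^{-\pi|x|^2}}{z-x}\Big)_{j},
\end{equation}
where $\mathbf k\colon B_r\to\A_-^n$ is smooth. So $\mathcal N$ is $C^1$ in $(\mathbf s,t)$. Since $\sigma$ is real, $\mathcal N$ takes values in the closed real subspace
\[
\mathcal Y=\{y\in\A_-^n:\text{the matrix }((F_l,y_j))\text{ is Hermitian}\}.
\]
Moreover $\mathcal N(0,0;\beta)=y_*:=(\ell_j\widehat{F_j})_j$.

Up to a compact operator and nonzero constant factors in the variables, $D_{\mathbf s}\mathcal N(0,0;\beta)$ is multiplication by $M$. By Wiener's lemma, $M^{-1}$ has entries in $\A$. The commutator of $\Pi$ with a multiplication operator on $\A$ is compact, since it has finite rank for Laurent polynomials. Hence $\Pi M^{-1}$ inverts $M$ on $\A_-^n$ modulo compact operators. The subspaces $\mathcal S^n$ and $\mathcal Y$ have finite real codimension, so $D_{\mathbf s}\mathcal N(0,0;\beta)\colon\mathcal S^n\to\mathcal Y$ is Fredholm.

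By \eqref{eq:inner}, the derivative in the direction of a vector field $Y$ is $(-1)^n\int\beta\operatorname{div}(\mathbf kY)\dd V$. We claim that these vectors span a dense subspace of $\mathcal Y$. Suppose that a bounded real functional annihilates all of them. It has the form $y\mapsto\Re\sum_j(H_j,y_j)$, with $H_j$ holomorphic in $B_r$. With $\Gamma=\Re\sum_jH_j\bar F_j$, we get
\[
\int\beta\operatorname{div}\big(\Gamma e^{-\pi|x|^2}Y\big)\dd V=0
\]
for all polynomial $Y$, hence for all $Y\in C^1(\overline{B_R})$. Taking $Y$ supported in $R-1<|x|<R$, we find $\Gamma\,\nabla\beta=0$ there. So $\Gamma$ vanishes on that annulus. By Lemma~\ref{lem:linear}(i), $H_j=\sum_la_{jl}F_l$ with $a$ skew-Hermitian. Such a functional vanishes on $\mathcal Y$, which proves the claim.

The range of $D_{\mathbf s}\mathcal N(0,0;\beta)$ is closed and has finite codimension. We can therefore choose $Y_1,\dots,Y_q$ so that $D_{(\mathbf s,t)}\mathcal N(0,0;\beta)$ is onto $\mathcal Y$. Being Fredholm, it has a bounded right inverse $\mathcal Q$.

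\medskip\noindent{\bf Step 4: replacing $\beta$ by a Jordan domain.}
Let $\omega_k\Subset B_R$ be analytic Jordan domains with $\mathbf 1_{\omega_k}\rightharpoonup\beta$, as in Lemma~\ref{lem:holes}. By \eqref{eq:inner}, $\mathcal N(\cdot\,;\mathbf 1_{\omega_k})\to\mathcal N(\cdot\,;\beta)$ in $C^1$ on a fixed neighborhood of the origin. So for large $k$ the map
\[
y\longmapsto y-\big(\mathcal N(\mathcal Qy;\mathbf 1_{\omega_k})-y_*\big)
\]
is a contraction of a fixed small ball of $\mathcal Y$ into itself, with Lipschitz constant at most $1/2$. Its value at $0$ tends to zero, and hence so does its fixed point. We obtain $(\mathbf s_k,t_k)\to0$ with $\mathcal N(\mathbf s_k,t_k;\mathbf 1_{\omega_k})=y_*$.

For large $k$, the curves $\partial D_1(s_k^1),\dots,\partial D_n(s_k^n),\Phi_{t_k}(\partial\omega_k)$ are analytic, disjoint and nested. The corresponding symbol $\sigma$ is almost everywhere the indicator of an $(n+1)$-ring $U_k$, and $T_{U_k}F_j=\ell_jF_j$. Since $\mathbf 1_{U_k}\rightharpoonup m'$, we have $\|T_{U_k}-T_{m'}\|<\varepsilon/2$ for large $k$.
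\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
(a) Let $m,\delta,\gamma$ be given by Proposition~\ref{prop:relaxed}. By Lemma~\ref{lem:linear}, there is a symbol $g$ supported in $K$ with $T_gF_j=(\ell_j-\lambda)F_j$ and $\|g\|_\infty\le C\varepsilon$. Choose $\varepsilon<\gamma/3$ with $C\varepsilon<\min(\delta,\gamma/3)$. Proposition~\ref{prop:ring}, applied to $m+g$, gives an $(n+1)$-ring $U$ with $T_UF_j=\ell_jF_j$ and $\|T_U-T_m\|<2\gamma/3$. On the invariant subspace $E^\perp$ we then have $T_U\le\lambda-\gamma/3<\ell_n$.

(b) An interior point of $\Sigma$ can be written as $(1-t)(\ell_j')+t(\frac12,\dots,\frac12)$, with $0<t<1$ and $(\ell_j')\in\Sigma$. Let $m_0$ be a symbol realizing $(\ell'_j)$. Let $m_1$ be the symbol of Proposition~\ref{prop:relaxed} for $\lambda=\frac12$, with $R$ so large that $\supp m_0\subset B_{R-1}$. Apply Proposition~\ref{prop:ring} to $(1-t)m_0+tm_1$.
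\end{proof}

\section{Proof of Theorem \ref{thm:jordan}}\label{sec:jordan}

\begin{proof}
Write $F=\mathcal Bf=\sum_{k=p}^Na_kz^k$, where $a_pa_N\ne0$ and $q:=N-p\ge1$. Normalize $\|F\|=1$ and put $w=|F|^2e^{-\pi|z|^2}$. Constants below depend only on $F$. The numbers $c_k=\langle z^kF,F\rangle$ satisfy
\[
c_0=1,\qquad c_q=a_p\overline{a_N}\,\|z^N\|^2\ne0,\qquad c_k=0\quad(k>q).
\]
Suppose that $T_UF=\lambda F$ for a Jordan domain $U$. Testing against $z^kF$ gives $\int_Uz^kw\dd V=\lambda c_k$. Hence
\begin{equation}\label{eq:cauchy}
\int_U\frac{w(z)}{\zeta-z}\dd V(z)=\lambda\sum_{k=0}^qc_k\zeta^{-k-1}
\end{equation}
for large $\zeta$. By analytic continuation, \eqref{eq:cauchy} holds on the connected set $\C\setminus(\overline U\cup\{0\})$.

For small $\lambda$, define $\varrho$ by $\int_{B_\varrho}w\dd V=2\lambda$. Near the origin $w\asymp|z|^{2p}$, so $\varrho^{2p+2}\asymp\lambda$. Since $\int_Uw\dd V=\lambda$, the disk $B_\varrho$ is not contained in $U$. As $U=\operatorname{int}\overline U$, there is a point $\zeta\in B_\varrho\setminus\overline U$ with $\zeta\ne0$.

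Split the integral in \eqref{eq:cauchy} at $|z|=2\varrho$. Its modulus is at most $C\varrho^{2p+1}+\lambda/\varrho\le C\lambda/\varrho$. For small $\varrho$, the right side of \eqref{eq:cauchy} has modulus at least $\frac12\lambda|c_q|\varrho^{-q-1}$. Thus $\varrho^q\ge|c_q|/(2C)$, which fails when $\lambda$ is small.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

\begin{proof}
Let $F=\mathcal Bf$, $w=|F|^2e^{-\pi|z|^2}$, $w_0=e^{-\pi|z|^2}$ and $O=B_{R_\lambda+1}$. For small $\varepsilon$, the function $F$ has no zeros in $\overline O$, and $\|w-w_0\|_{C^3(\overline O)}\le C\varepsilon$. Fix $\tau<r<r'<R_\lambda$. For $H\in\F$, put $h=H/F$ and
\[
\Lambda(H)=\Re\big(\langle H,F\rangle-h(0)\big)=\Re\big(\langle H,F-1\rangle+(F(0)-1)h(0)\big).
\]
By \eqref{eq:dual} and \eqref{eq:type}, $|\Lambda(H)|\le C\varepsilon\sup_{B_r}|h|$. Also $\Lambda(iF)=0$, so we may subtract $i\Im h(0)$ from $h$. The Borel--Carath\'eodory inequality then gives
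\[
|\Lambda(H)|\le C\varepsilon\sup_{B_{r'}}|\Re h| .
\]
By the Hahn--Banach theorem, $\Lambda(H)$ is the integral of $\Re h$ against a signed measure on $\overline{B_{r'}}$ of total variation at most $C\varepsilon$. Mollifying this measure gives a function $\rho$, supported in a fixed compact subset of $B_{R_\lambda}$, with $\Lambda(H)=\int\rho\,\Re h\dd V$ and $\|\rho\|_{C^1}\le C\varepsilon$.

Apply Proposition~\ref{prop:fb} on $B_{R_\lambda}$ with data $(w,\lambda\rho)$. We obtain an analytic radial graph of $C^1$ norm at most $C\varepsilon$, bounding a domain $U$. Since $\mu(B_{R_\lambda})=\lambda$, the mean value property gives
\[
\Re\langle H,T_UF\rangle=\int_Uw\,\Re h\dd V=\lambda\Re h(0)+\lambda\Lambda(H)=\lambda\Re\langle H,F\rangle .
\]
Hence $T_UF=\lambda F$. The first eigenvalue $\lambda$ of the ball is simple, and $\|T_U-T_{B_{R_\lambda}}\|\le C\varepsilon$. For small $\varepsilon$ it follows that $\lambda_2(U)<\lambda$, and so $\lambda=\lambda_1(U)$.

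Finally, let $\tau>R_\lambda$. By \eqref{eq:necessary}, the function $1+\varepsilon e^{\pi\tau z_1}$ is not an eigenfunction with positive eigenvalue on any subset of $B_M$ with $M<\tau$. The conclusion of the theorem therefore fails for this function when $\varepsilon$ is small.
\end{proof}

\section{Comments and Generalizations}\label{sec:comments}

\subsection{Further eigenvalues}
For $d=1$, any $f$ of exponential type is the $k$th eigenfunction of some $(k+1)$-ring, with any prescribed simple eigenvalue $\lambda\in(0,1)$. To see this, normalize $f$, complete it to an orthonormal family of exponential type with $f_k=f$, and apply Theorem~\ref{thm:several}(a) with $\ell_1>\dots>\ell_k=\lambda$. We do not know which boundary points of $\Sigma$ are attained by sets with analytic boundary, nor the least number of boundary curves needed when $n\ge2$.

\subsection{Higher dimensions and unbounded sets}
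The proof of Theorem~\ref{thm:several} uses Schwarz functions, and we have not proved its analogue for $d\ge2$. In those dimensions we also do not know the simplest possible topology of the domain in Theorem~\ref{thm:main}. Our results concern bounded sets only. They do not characterize the eigenfunctions of unbounded sets of finite measure.

\end{document}
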